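\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}
\title{Spatially Adaptive Density Estimation\\ with Windows of Arbitrary Shape and Orientation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an oracle that knows a density $f_0$ on $\mathbb R^d$ and estimates it at each point by averaging over the best ellipsoid centred there. Size, eccentricity and orientation may change arbitrarily from point to point. We prove that in the plane a single estimator matches this oracle up to a power of $\log n$. This holds in sup-norm, in $L^p$ for $p>2$, and simultaneously at all points for every regular majorant of the oracle's risk. The same estimator matches local polynomial oracles of every order whose windows vary slowly. In dimension three and higher the result is false: the oracle can converge uniformly at a polynomial rate while no estimator is uniformly consistent.
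\end{abstract}

\section{Introduction}

A density of several variables can be rough in one direction and nearly flat in another, and these directions can turn as one moves along a ridge or an edge. A statistician who knew this geometry would estimate $f_0(x)$ by averaging the sample over a window fitted to it, with a different length, width and orientation at each $x$. The problem of \textit{ideal spatial adaptation}, in the terminology of Donoho and Johnstone \cite{dj}, is whether one can do as well without that knowledge.

On the line a window has only a length, and the problem is well understood. Lepski, Mammen and Spokoiny \cite{lms} and Goldenshluger and Nemirovski \cite{gn} mimic the best local bandwidth. Gach, Nickl and Spokoiny \cite{gns} asked for optimality \textit{simultaneously at all points}, and obtained it for Haar density estimators at the price of a factor $\sqrt{\log n}$; see \cite{rr} for Bayesian counterparts. Bandwidth selection of this kind relies on the fact that the windows at a point are nested.

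In higher dimensions two thin windows can cross and share almost no observations. The selection rules of Kerkyacharian, Lepski and Picard \cite{klp}, Goldenshluger and Lepski \cite{gl08,gl14} and Lepski \cite{l15} deal with this by comparing two kernels through a third one, such as their convolution. This requires one and the same kernel to have small bias across the windows of its competitors. It suits models in which the directions of anisotropy are fixed, though possibly unknown, as in \cite{gl08,ser}. Turning directions have been treated in particular models: composite functions in sup-norm \cite{jlt}, piecewise constant images at a point \cite{ps}, and images with smooth edges in $L^2$ \cite{don,cd}. To our knowledge, no result compares an estimator, at every density, with an oracle that chooses its windows freely.

We show that the answer depends on the dimension. In the plane there is an estimator $\hat f_n$ such that, with high probability,
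\[
\|\hat f_n-f_0\|_p\le(\log n)^{C}\,\Big\|\inf_A\Big(\mathop{\rm osc}_A f_0+\frac1{\sqrt{n|A|}}\Big)\Big\|_p .
\]
Here the infimum is taken separately at each $x$, over ellipses $A$ centred at $x$. The norms are suitably localised, $2<p\le\infty$, and $C$ depends only on a lower bound for $p-2$. This follows from a weighted sup-norm inequality of the kind proposed in \cite{gns}, which also covers polynomial fits of every order. The factor $\sqrt{\log n}$ that suffices on the line is too small in the plane. For $d\ge3$ a power of $n$ must be lost.

The reason for the dichotomy is that lines in the plane meet. Two long windows on which $f_0$ takes different values must be almost parallel. Hence, inside any parallelogram of small area, $f_0$ is nearly constant along the leaves of a foliation by lines. If two densities are layered in transversal directions, the mixed differences of their difference nearly vanish. We sum these mixed differences over all aspect ratios between two crossing windows. This expresses the discrepancy at the crossing through $O(\log n)$ averages that the data control. In space, lines can twist past each other, and we use this to construct a counterexample.

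Our results concern what is statistically possible. The estimator is defined by an optimisation problem for which we have no efficient algorithm, and we do not determine the best power of the logarithm.

\section{Uniform spatial adaptation in the plane}

We write $|A|$ for Lebesgue measure, $\|g\|_T=\sup_T|g|$ and $\ell=\log n$. Densities are Borel functions defined at every point. The letters $c,C$ denote positive absolute constants that may change from line to line, and $n$ is always larger than some absolute constant. We fix two parameters, which may depend on $n$: a localisation radius $\rho\in[n^{-1/2},1]$ and an exponent $q\in(1,2]$. On a first reading one may take $\rho=1$ and $q=2$.

\subsection{Local choice of the window}

Let $X_1,\dots,X_n$ be i.i.d.\ with a density $f_0$ on $\mathbb R^2$ such that $\|f_0\|_\infty\le\ell$. Any bounded density satisfies this for large $n$. A \textit{window at $x$} is a closed solid ellipse centred at $x$ and contained in the disc of radius $\rho$ about $x$. By John's theorem, allowing all convex sets symmetric about $x$ would only change constants. The bias of order $k$ on a window $A$ is
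\[
b_k(f,A)=\min\{\|f-P\|_A:\ P\text{ a polynomial of degree at most }k\}.
\]

\begin{condition}\label{oracle}
An \emph{oracle} $\mathcal A$ consists of an integer $0\le k\le\ell$ and a window $A_x$ at every $x\in\mathbb R^2$. If $k=0$, the windows are arbitrary. If $k\ge1$, we require, with $\gamma=\ell$, that
\begin{equation}\label{graded}
A_x\cap A_y\ne\emptyset\quad\Longrightarrow\quad A_y-y\subseteq\gamma\,(A_x-x).
\end{equation}
\end{condition}

Requirement \eqref{graded} says that overlapping windows have comparable shapes. It is the usual condition on ellipsoid covers in anisotropic approximation \cite{ddp}, where $\gamma$ is a constant. It places no restriction on the eccentricity or orientation of an individual window. The risk of the oracle at $x$ is
\begin{equation}\label{risk}
R(f,\mathcal A,x)=\min\Big\{1,\ b_k(f,A_x)+\frac1{\sqrt{n|A_x|}}\Big\}.
\end{equation}
Up to factors depending on $k$ and $\|f\|_\infty$, this is the usual bound, bias plus standard deviation, for the local polynomial estimator on $A_x$. For $k=0$ that estimator is the histogram value $\#\{i:X_i\in A_x\}/(n|A_x|)$. Note that $R\ge(\pi n)^{-1/2}$.

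\subsection{Regular rate functions}

The risk \eqref{risk} cannot be attained at a point whose neighbours are all much harder to estimate. For example, let $\chi$ be a bounded density that is constant and positive on $[-1,1]^2$. Let $S_1=[-1,1]\times[-n^{-2/3},n^{-2/3}]$, and let $S_2$ be its rotation by a right angle. The densities proportional to $\chi(1+1_{S_1})$ and $\chi(1+1_{S_1\setminus S_2})$ are at $L^1$-distance $o(1/n)$, so they cannot be told apart. They differ by a constant at the origin, although for $\rho=1$ each has an oracle with risk $O(n^{-1/6})$ there.

We therefore impose a mild condition on the rate to be attained. Put
\[
\mathcal Mg(x)=\sup_T\frac1{|T|}\int_T|g|,
\]
where $T$ ranges over the parallelograms centred at $x$ that have area at least $n^{-4}$ and lie in the disc of radius $\rho$ about $x$.

\begin{condition}\label{regular}
A Borel function $w:\mathbb R^2\to(0,\infty)$ is a \emph{regular rate} if $\mathcal M(w^q)\le\ell^2w^q$ everywhere.
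\end{condition}

Constants are regular, and so is any function that changes by a factor of at most $\ell$ over distance $\rho$. Moreover, every risk function has a regular majorant of essentially the same size. Call a finite measure $\nu(dx)=e^{-\phi(x)}dx$ \textit{localising} if $\phi$ is $\rho^{-1}$-Lipschitz. An example is $\phi(x)=\mathrm{dist}(x,\Omega)/\rho$ for a bounded region of interest $\Omega$.

\begin{lemma}\label{majorant}
For every Borel function $R:\mathbb R^2\to(0,1]$ there is a regular rate $w\ge R$ such that $\|w\|_{L^p(\nu)}\le2\|R\|_{L^p(\nu)}$ for all $2q\le p\le\infty$ and all localising $\nu$.
\end{lemma}

\begin{proof}
C\'ordoba \cite{cor} proved the following Kakeya-type bound. For fixed $b\le a$, the maximal operator over $a\times b$ rectangles in all directions has norm at most $C\sqrt{\log(2a/b)}$ on $L^2(\mathbb R^2)$. Every $T$ in the definition of $\mathcal M$ lies in a rectangle of comparable area with one of $O(\ell^2)$ dyadic pairs of side lengths. Summing squares shows that $\mathcal M$ has norm at most $C\ell^{3/2}$ on $L^2(\mathbb R^2)$. Cutting the plane into squares of side $\rho$ gives the same bound on $L^2(\nu)$. By interpolation with $L^\infty$, the norm on $L^{p/q}(\nu)$ is at most $C\ell^{3/2}\le\ell^2/2$. Following Rubio de Francia \cite{rdf}, set
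\[
w^q=\sum_{j\ge0}\ell^{-2j}\mathcal M^j(R^q).
\]
Then $R^q\le w^q\le 2$, $\mathcal M(w^q)\le\ell^2w^q$, and $\|w^q\|_{L^{p/q}(\nu)}\le2\|R^q\|_{L^{p/q}(\nu)}$.
\end{proof}

\subsection{Threshold choice and estimation procedure}

Choose $j_{\max}$ with $n^{-2}\le2^{-j_{\max}}<2n^{-2}$, and partition the plane into dyadic \textit{cells} of side $2^{-j_{\max}}$. Move each observation to the centre of its cell, and let $P_n$ be the resulting empirical measure. Write $P_g(T)=\int_Tg$. Let $\mathcal C_n$ be the set of densities $g\le\ell$ such that
\begin{equation}\label{tests}
\sqrt n\,\Big|\sqrt{P_n(T)}-\sqrt{P_g(T)}\Big|\le\zeta_n:=8\sqrt{\log n}
\end{equation}
for every parallelogram $T$ of diameter at most $2$. This one threshold serves for all densities.

\begin{lemma}\label{coverage}
With probability at least $1-1/n$ we have $f_0\in\mathcal C_n$.
\end{lemma}

\begin{proof}
Let $P'$ be the law of a moved observation. Parallelograms are intersections of four half-planes, so they cut at most $N=(2n+1)^{12}$ subsets out of $2n$ points. We use the relative Vapnik--Chervonenkis inequalities \cite[Theorem 5.1]{bbl}. They state that each of $\sup_T(P'-P_n)(T)/\sqrt{P'(T)}$ and $\sup_T(P_n-P')(T)/\sqrt{P_n(T)}$ exceeds $2\sqrt{\log(4N/\alpha)/n}$ with probability at most $\alpha$. Taking $\alpha=1/(2n)$ gives
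\[
\sqrt n\,\sup_T\big|\sqrt{P_n(T)}-\sqrt{P'(T)}\big|\le2\sqrt{13\ell+C}
\]
with probability at least $1-1/n$. Also $|P'(T)-P_{f_0}(T)|\le C\ell n^{-2}$, since only cells meeting $\partial T$ contribute. The claim follows because $2\sqrt{13}<8$.
\end{proof}

\medskip

Call $(g,w)$ a \textit{candidate} if $g\in\mathcal C_n$ and $w$ is a regular rate with $w\ge R(g,\mathcal A,\cdot)$ for some oracle $\mathcal A$. On each cell $D$, define $\hat f_n$ to be the smallest $a\in[0,\ell]$ that minimises
\begin{equation}\label{estimator}
\sup\Big\{\frac{|a-g(x)|}{w(x)}:\ x\in D,\ (g,w)\text{ a candidate}\Big\},
\end{equation}
with $\sup\emptyset=0$. This is a version of the intersection of intervals rule of \cite{gn}. The estimator is a function of the cell counts, hence measurable, and its only parameters are $\rho$ and $q$.

\subsection{Main results}

The first theorem holds for every density bounded by $\log n$. No smoothness and no lower bound are assumed.

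\begin{theorem}\label{main}
With probability at least $1-1/n$ the following holds. For every oracle $\mathcal A$ and every regular rate $w\ge R(f_0,\mathcal A,\cdot)$,
\[
\sup_{x\in\mathbb R^2}\frac{|\hat f_n(x)-f_0(x)|}{w(x)}\le(\log n)^{C/(q-1)}.
\]
\end{theorem}

For integrated losses, Condition \ref{regular} disappears.

\begin{theorem}\label{lp}
On the same event, for every oracle $\mathcal A$, every Borel function $R$ with $R(f_0,\mathcal A,\cdot)\le R\le1$, every localising $\nu$ and every $2q\le p\le\infty$,
\[
\|\hat f_n-f_0\|_{L^p(\nu)}\le(\log n)^{C/(q-1)}\,\|R\|_{L^p(\nu)}.
\]
If $q=1+\sqrt{(\log\ell)/\ell}$, the inequality holds for all $2\le p\le\infty$ with the factor $\exp(C\sqrt{\ell\log\ell})=n^{o(1)}$.
\end{theorem}

As an application, consider the anisotropic version of the pointwise H\"older condition of \cite{gns}. Suppose that at each $x$ there are an orthonormal basis $e_1(x),e_2(x)$ and exponents $t_1(x),t_2(x)>0$ such that
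\begin{equation}\label{holder}
|f_0(x+u_1e_1(x)+u_2e_2(x))-f_0(x)|\le L\big(|u_1|^{t_1(x)}+|u_2|^{t_2(x)}\big),\qquad|u|\le\eta,
\end{equation}
with fixed $L,\eta>0$. Define the effective smoothness $t(x)$ by $1/t=1/t_1+1/t_2$.

\begin{theorem}\label{hold}
Let $f_0$ be bounded and satisfy \eqref{holder} with $t(\cdot)$ Lipschitz. Take $\rho=1/\log n$ and $q=2$. Then for $n$ large enough, with probability at least $1-1/n$,
\[
\sup_x\ n^{t(x)/(2t(x)+1)}\,|\hat f_n(x)-f_0(x)|\le(\log n)^C.
\]
\end{theorem}

No continuity is required of the bases or of the individual exponents. Up to the logarithm, the rate at $x$ is the usual one for known, fixed axes and exponents. For instance, let $f_0=F\circ\phi$, where $F$ is $\beta$-H\"older with $\beta\le1$ and $\phi$ has bounded first and second derivatives. Taking $e_2$ along $\nabla\phi$ gives $t_1=2\beta$ and $t_2=\beta$, and hence the rate $n^{-2\beta/(4\beta+3)}$; compare \cite{jlt}. The estimator is not told that $f_0$ has this form.

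The last theorem shows that the plane is strictly harder than the line, and that Theorem \ref{main} has no analogue in higher dimensions, even for constant $w$. In $\mathbb R^d$, windows are ellipsoids and $R$ is again given by \eqref{risk}.

\begin{theorem}\label{lower}
Let $\rho=1$, and consider oracles with $k=0$.

{\rm(a)} There is a finite set of densities on $\mathbb R^2$, bounded by $C$, each having an oracle with $\sup_xR(f,\mathcal A,x)\le Cn^{-1/8}$, such that every estimator $\tilde f_n$ satisfies, for one of them,
\[
{\Pr}_f\big\{\|\tilde f_n-f\|_\infty\ge c\,n^{-1/8}\log n\big\}\ge1/2.
\]

{\rm(b)} Let $d\ge3$ and $n\ge n_0(d)$. There are two densities on $\mathbb R^d$, bounded by $C_d$, each having an oracle with $\sup_xR(f,\mathcal A,x)\le n^{-1/(5d+10)}$, such that every estimator satisfies, for one of them,
\[
{\Pr}_f\big\{|\tilde f_n(0)-f(0)|\ge c_d\big\}\ge1/3.
\]
Here $c_d,C_d>0$ depend only on $d$.
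\end{theorem}

Thus the worst-case sup-norm price of not knowing the windows is of order $\sqrt{\log n}$ on the line, lies between $\log n$ and $(\log n)^C$ in the plane, and is a power of $n$ from dimension three on.

\begin{remark}
We do not know whether \eqref{graded} can be dropped for $k\ge1$, or whether Theorem \ref{lp} extends to $p<2$. We also leave open whether imposing \eqref{graded} restores adaptation when $d\ge3$.
\end{remark}

\section{Proofs}

\subsection{Proof of Theorem \ref{main}}

The core of the proof is deterministic. It uses Propositions \ref{layers} and \ref{mixed} from Section \ref{sec:layers}.

\begin{lemma}\label{compare}
Any two candidates $(f,w_f)$ and $(g,w_g)$ satisfy
\[
|f-g|\le\ell^{C/(q-1)}(w_f+w_g)\quad\text{everywhere.}
\]
\end{lemma}

\begin{proof}
Put $h=f-g$ and $w=(w_f^q+w_g^q)^{1/q}$, which is again regular. Let $\Theta=\sup|h|/w$, so that $\Theta\le\ell\sqrt{\pi n}<\infty$. Set $\varepsilon=\ell^{-C_1/(q-1)}$, with a large constant $C_1$ to be fixed at the end. The constants $C$ below do not depend on $C_1$. If $\varepsilon<n^{-1/2}$, then $\Theta\le2\ell/\varepsilon$ and we are done, so assume $\varepsilon\ge n^{-1/2}$. We shall prove that for every $x$
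\begin{equation}\label{boot}
|h(x)|\le\ell^C\big(\varepsilon^{(q-1)/4}\,\Theta+\varepsilon^{-2}\big)w(x).
\end{equation}
For $C_1$ large we have $\ell^C\varepsilon^{(q-1)/4}\le1/2$. Then \eqref{boot} gives $\Theta\le2\ell^C\varepsilon^{-2}$, which proves the lemma.

The only information we use from the data is the following consequence of \eqref{tests} and $f,g\le\ell$. For parallelograms of diameter at most $2$,
\begin{equation}\label{data}
\Big|\int_Th\Big|\le32\,\ell\sqrt{|T|/n}.
\end{equation}

\textit{Step 1: coordinates.} Take $x=0$, and write $w_0=w(0)$ and $r=w_0/\varepsilon$. If $r\ge1$, then \eqref{boot} follows from $|h|\le\ell$. So let $r<1$. Call $y$ \textit{good} if $w(y)\le r$. At a good point, the windows of the oracles for $f$ and for $g$ have bias at most $r$ and area at least $1/(nr^2)$. The origin is good; let $A$ and $B$ be its windows for $f$ and $g$.

An area-preserving linear map makes both ellipses axis-parallel. Each then contains a centred axis-parallel rectangle whose half-sides have product $V=1/(2\pi nr^2)$. After exchanging the axes if necessary and applying an area-preserving diagonal map, we have
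\[
[-\alpha,\alpha]\times[-\alpha',\alpha']\subseteq A,\qquad[-\alpha',\alpha']\times[-\alpha,\alpha]\subseteq B,\qquad\alpha\alpha'=V,\quad\alpha\ge\alpha'.
\]
The convex hull of $A\cup B$ has area between $2\alpha^2$ and $\pi$, so $\alpha^2\le2$. Define
\[
J=\lceil\log_2(\alpha/\alpha')\rceil\le C\ell,\qquad\Lambda=1000\,\ell^2/\varepsilon,\qquad a_i=2^{-i}\alpha/\Lambda\quad(0\le i\le J).
\]
The rectangles $T_{ij}=[-2a_i,2a_i]\times[-2a_j,2a_j]$ lie in that convex hull. Their areas are at least $4\alpha'^2/\Lambda^2\ge2V^2/\Lambda^2\ge n^{-4}$. In the original coordinates they are therefore admissible in the definition of $\mathcal M$ at the origin, and \eqref{data} applies to their subrectangles.

\textit{Step 2: a telescoping identity.} Let $m=\lceil3\ell\rceil$. Take a kernel $K$ supported in $[-1/2,1/2]$, with supremum and Lipschitz constant at most $m^C$, such that $\int Kp=p(0)$ for all polynomials of degree at most $2m$. One such kernel is $1-4z^2$ times the reproducing kernel at $0$ of these polynomials for the weight $1-4z^2$. Put
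\[
h_{ij}(y)=h(a_iy_1,a_jy_2),\qquad H_{ij}=\int K(y_1)K(y_2)h_{ij}(y)\,dy.
\]
The function $\kappa(z)=K(z)-2K(2z)$ is orthogonal to polynomials of degree at most $2m$, and
\[
D_{ij}:=H_{ij}-H_{i+1,j}-H_{i,j+1}+H_{i+1,j+1}=\int\kappa(y_1)\kappa(y_2)h_{ij}(y)\,dy.
\]
Summing first over $j$ and then over $i$ gives a form of Smolyak's combination formula \cite{smo}:
\begin{equation}\label{smolyak}
H_{JJ}=H_{0J}+\sum_{i=0}^{J-1}\big(H_{i+1,J-1-i}-H_{i,J-1-i}\big)+\sum_{\substack{0\le i,j<J\\ i+j\ge J-1}}D_{ij}.
\end{equation}
The average $H_{JJ}$ involves only points of $A\cap B$, where $h$ is within $2r$ of a polynomial of degree at most $\ell$. Hence
\begin{equation}\label{centre}
|H_{JJ}-h(0)|\le\ell^Cr.
\end{equation}
If $i+j\in\{J-1,J\}$, then $a_ia_j\ge V/(2\Lambda^2)$. The function $K(y_1)K(y_2)$ is the integral of the indicators of the rectangles $[z_1,1/2]\times[z_2,1/2]$ against $K'(z_1)K'(z_2)\,dz$. So \eqref{data} yields
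\begin{equation}\label{edge}
|H_{ij}|\le\ell^C(na_ia_j)^{-1/2}\le\ell^C\Lambda r\le\ell^C\varepsilon^{-2}w_0.
\end{equation}

\textit{Step 3: the mixed differences.} Fix a pair $(i,j)$ in the last sum of \eqref{smolyak}, and rescale $T_{ij}$ to $S=[-2,2]^2$. Regularity of $w$ gives
\begin{equation}\label{lq}
\|h_{ij}\|_{L^q(S)}\le16\,\ell^2\Theta w_0,
\end{equation}
and shows that the points of $S$ that are not good have measure at most $16\ell^2\varepsilon$. Since $a_ia_j\le2V/\Lambda^2$, the rescaled windows at good points have area at least $\Lambda^2$. The rescaled $A$ contains $[-\Lambda,\Lambda]\times\{0\}$, and the rescaled $B$ contains $\{0\}\times[-\Lambda,\Lambda]$. Biases and \eqref{graded} are unchanged by linear maps.

Apply Proposition \ref{layers} to the rescaled $f$, and with the axes exchanged to the rescaled $g$. We obtain a horizontally layered function $F$ and a vertically layered function $G$, of degrees at most $\ell$ and bounded by $2\ell^2$. We also obtain a set $E\subseteq S$ with $|S\setminus E|\le\delta:=C\ell^2\varepsilon$ on which
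\[
|h_{ij}-(F-G)|\le Cr/\varepsilon=C\varepsilon^{-2}w_0.
\]
For $C_1$ large, Proposition \ref{mixed} applies to $m^{-C}\kappa$, with $k=\lfloor\ell\rfloor$. Note that $2^{k-m}\|F\|_\infty\le2\ell^2/n\le w_0$. Using \eqref{lq}, we get a set $E'\subseteq E$ that misses only measure $C\sqrt\delta$ of $[-1/2,1/2]^2$ and satisfies
\[
\Big|\int_{E'}\kappa(y_1)\kappa(y_2)h_{ij}(y)\,dy\Big|\le\ell^C\big(\sqrt\delta\,\Theta+\varepsilon^{-2}\big)w_0.
\]
By H\"older's inequality and \eqref{lq}, the integral over the complement of $E'$ is at most $\ell^C\delta^{(1-1/q)/2}\Theta w_0$. Since $(1-1/q)/2\ge(q-1)/4$, we conclude that
\[
|D_{ij}|\le\ell^C\big(\varepsilon^{(q-1)/4}\Theta+\varepsilon^{-2}\big)w_0.
\]
There are $O(\ell^2)$ terms in \eqref{smolyak}. Together with \eqref{centre} and \eqref{edge}, this proves \eqref{boot}.
\end{proof}

\medskip

To prove the theorem we pass from points to cells. Let $(g,w)$ be a candidate and let $x$ lie in the cell $D$. We claim that
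\begin{equation}\label{cell}
\|g-g(x)\|_D\le\ell w(x),\qquad\frac1{|D|}\int_Dw\le4\ell^2w(x).
\end{equation}
The second inequality follows from Condition \ref{regular}, applied to the square of area $4|D|$ centred at $x$. The first is trivial if $w(x)\ge1$. Otherwise $|A_x|\ge1/n$, so $A_x$ contains the disc of radius $1/(\pi n)$ about $x$. On this disc $g$ is within $w(x)$ of a polynomial of degree at most $\ell$ that is bounded by $\ell+1$. By Markov's inequality for polynomials, that polynomial varies by at most $C\ell^3/n\le w(x)$ on $D$. This proves \eqref{cell}.

Now take candidates $(f,w_f),(g,w_g)$ and points $x,x'\in D$. Averaging Lemma \ref{compare} over $D$ and using \eqref{cell} gives
\[
|f(x)-g(x')|\le L_n\big(w_f(x)+w_g(x')\big),\qquad L_n=\ell^{C/(q-1)}.
\]
So the compact intervals $[g(x)-L_nw(x),\,g(x)+L_nw(x)]$, indexed by candidates and by $x\in D$, intersect pairwise. They all meet $[0,\ell]$, and hence they have a common point in $[0,\ell]$. The minimum of \eqref{estimator} is therefore at most $L_n$. On the event of Lemma \ref{coverage}, every pair $(f_0,w)$ in the statement of the theorem is a candidate, and the theorem follows.

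\subsection{Proof of Theorems \ref{lp} and \ref{hold}}

The first claim of Theorem \ref{lp} is Theorem \ref{main} applied to the majorant from Lemma \ref{majorant}. For the second claim it remains to treat $2\le p<2q$, and we may normalise $\nu$ to be a probability measure. Since $(\pi n)^{-1/2}\le R\le1$,
\[
\|R\|_{L^{2q}(\nu)}\le\|R\|_{L^p(\nu)}^{1/q}\le(\pi n)^{(q-1)/2}\|R\|_{L^p(\nu)}.
\]
Bound the $L^p$-error by the $L^{2q}$-error and apply the first claim. For the stated $q$, both $\ell^{C/(q-1)}$ and $(\pi n)^{(q-1)/2}$ are at most $\exp(C\sqrt{\ell\log\ell})$.

For Theorem \ref{hold}, put $\omega(x)=n^{-t(x)/(2t(x)+1)}$. Let $A_x$ have semi-axes $\rho\,\omega(x)^{1/t_i(x)}$ in the directions $e_i(x)$. For large $n$ we have $b_0(f_0,A_x)\le2L\omega(x)$ and $n|A_x|=\pi\rho^2\omega(x)^{-2}$, so that $R\le\ell\omega$. Over distance $\rho=1/\ell$, the function $\log\omega$ changes by at most the Lipschitz constant of $t$. Hence $\ell\omega$ is regular for large $n$, and Theorem \ref{main} applies.

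\subsection{Proof of Theorem \ref{lower}}

Let $\chi$ be a compactly supported Lipschitz density that is constant and positive on $[-1,1]^d$. By John's theorem it suffices to exhibit symmetric convex windows.

\medskip

(a) Put $L=n^{1/8}$. For $y\in\mathbb R^2$ let $a_i=\log\max\{\mathrm{dist}(y_i,2L\mathbb Z),1/L\}$, and define
\[
\eta(y)=(-a_1-a_2)_+,\qquad\psi(y)=\tfrac12\big(a_1-a_2+\eta(y)\big).
\]
The function $\eta$ vanishes on the boundary of each square $Q=2Lz+[-L,L]^2$, $z\in\mathbb Z^2$, and equals $2\log L$ at its centre. Integrating first in $y_1$ gives
\[
\int_Q\eta^2\le C\int_{-L}^Le^{-a_2}\,dy_2\le C\log L.
\]
Let $\psi_Q=\psi-\eta1_Q$. Where $\eta>0$, this function equals $a_1$ inside $Q$ and $-a_2$ outside $Q$.

We claim that every $y$ is the centre of a rectangle with area at least $e^{-2}$ and sides at most $L$ on which $\psi_Q$ oscillates by at most $C$. Note that $e^{a_i}$ is $1$-Lipschitz in $y_i$.
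\begin{itemize}
\item If $a_1+a_2\ge-2$, take half-sides $e^{a_1}/2$ and $e^{a_2}/2$. On this rectangle each $a_i$ changes by at most $\log2$.
\item If $a_1+a_2<-2$ and $y\notin Q$, take half-sides $e^{-a_2}/2$ and $e^{a_2}/2$. Throughout this rectangle $e^{a_1+a_2}\le\frac32(e^{-2}+\frac12)<1$. So it does not meet $Q$, and on it $\psi_Q=-a_2$ oscillates by at most $\log3$.
\item If $a_1+a_2<-2$ and $y\in Q$, exchange the roles of the two coordinates.
\end{itemize}

Let $\theta=c_0n^{-1/8}$. Let $f_Q$ be the density proportional to $\chi(x)\big(1+\theta\psi_Q(n^{3/8}x)\big)$, and define $f_*$ in the same way from $\psi$. Use only those $Q$ with $n^{-3/8}Q\subseteq[-1,1]^2$; there are at least $c\sqrt n$ of them. The rescaled rectangles have area at least $cn^{-3/4}$ and diameter at most $Cn^{-1/4}$. Hence each $f_Q$ has an oracle with risk at most $Cn^{-1/8}$.

The $f_Q$ share one normalising constant, and they are pairwise at sup-distance at least $c\theta\log n$. Bounding the Kullback--Leibler divergence by the $\chi^2$-divergence gives
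\[
n\,\mathrm{KL}(f_Q,f_*)\le Cn\theta^2n^{-3/4}\log L\le Cc_0^2\log n.
\]
For small $c_0$, Fano's inequality proves (a).

\medskip

(b) Constants may now depend on $d$. Let $\delta=(n\log^2n)^{-1/4}$, and let $\psi(x)$ be the truncation to $[-1/2,1/2]$ of
\[
\lambda(x)=\frac{x_3-x_1^2+x_2^2}{x_1^2+x_2^2+\delta^2}.
\]
In the first three coordinates, the level set of $\lambda$ at a value $\lambda_0\in[-1/2,1/2]$ is the hyperbolic paraboloid
\[
x_3=(1+\lambda_0)x_1^2-(1-\lambda_0)x_2^2+\lambda_0\delta^2.
\]
(Such surfaces also underlie Chazelle's obstruction to convex partitions in space \cite{cha}.) Through each of its points the surface contains a line whose projection to the $(x_1,x_2)$-plane has direction $(\sqrt{1-\lambda_0},\sqrt{1+\lambda_0})$. A point with $\lambda>1/2$ lies on an upward translate of such a line for $\lambda_0=1/2$, and $\psi=1/2$ on that translate. The case $\lambda<-1/2$ is symmetric. Thus $\psi$ is constant on a line through every point. For $x$ in a bounded set, this line has a direction vector $v(x)$ of bounded length with $v_1^2+v_2^2=1$.

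Differentiation shows that $\psi$ is $\delta^{-2}$-Lipschitz in $x_3$ and $(2/\delta)$-Lipschitz in $x_1$ and in $x_2$. So $\psi$ oscillates by at most $Cr$ on the symmetric convex set
\[
x+[-r,r]\,v(x)+\big([-r\delta,r\delta]^2\times[-r\delta^2,r\delta^2]\times[-r,r]^{d-3}\big).
\]
This set has diameter at most $Cr$ and volume at least $cr^d\delta^3$.

Let $f_\pm$ be the densities proportional to $\chi(x)\big(1+\psi(x\pm\delta^2e_3)\big)$. Within distance $1$ of the support of $\chi$, use the corresponding translates of these windows with $r=(n\delta^3)^{-1/(d+2)}$. Elsewhere use balls of radius $1/2$. The resulting oracles have risk at most $Cr\le n^{-1/(5d+10)}$.

As a function of $x_3$, $\psi$ is monotone, with total increase $1$ and Lipschitz constant $(x_1^2+x_2^2+\delta^2)^{-1}$. Therefore
\[
\int\big(\psi(x+\delta^2e_3)-\psi(x-\delta^2e_3)\big)^2dx_3\le\frac{4\delta^4}{x_1^2+x_2^2+\delta^2}.
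\]
Since $1/2\le1+\psi\le3/2$, the squared Hellinger distance between $f_+$ and $f_-$ is at most $C\delta^4\log(1/\delta)=o(1/n)$. The total variation distance between the laws of the two samples therefore tends to zero. On the other hand $\psi(\pm\delta^2e_3)=\pm1/2$, and the normalising constants differ by $o(1)$, so $f_+(0)-f_-(0)\ge c$. The two-point bound proves (b).

\subsection{Layered functions and their mixed differences}\label{sec:layers}

Let $S=[-2,2]^2$ and $0<\varepsilon\le1/100$. Let $\sigma:\mathbb R\to[-\varepsilon,\varepsilon]$ be $\varepsilon$-Lipschitz. The \textit{leaves}
\[
\{x:\ x_2=u+\sigma(u)x_1,\ |x_1|\le2\},\qquad u\in\mathbb R,
\]
partition the strip $|x_1|\le2$, and we call $u$ the label of the leaf. A bounded Borel function on this strip is \textit{horizontally $(\varepsilon,k)$-layered} if, for some such $\sigma$, it is a polynomial of degree at most $k$ in $x_1$ on every leaf. Vertically layered functions are defined by exchanging the coordinates.

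The first proposition is where the geometry of the plane enters.

\begin{proposition}\label{layers}
Let $\gamma\ge1$, $r>0$ and $\Lambda=1000\gamma^2/\varepsilon$. Let $\varphi$ be a bounded Borel function on $\mathbb R^2$, and let $E\subseteq S$ be a Borel set containing $0$. Suppose that each $y\in E$ is the centre of an ellipse $A_y$ with $|A_y|\ge\Lambda^2$ and $b_k(\varphi,A_y)\le r$, and that $A_0\supseteq[-\Lambda,\Lambda]\times\{0\}$. If $k\ge1$, suppose also that these ellipses satisfy \eqref{graded}.

Then there is a horizontally $(\varepsilon,k)$-layered function $F$ with $\|F\|_\infty\le(k+1)\|\varphi\|_\infty$ such that
\[
|\varphi-F|\le(k+2+1/\varepsilon)\,r
\]
on $E$, outside a set of measure at most $128\varepsilon$.
\end{proposition}

\begin{proof}
We use three elementary facts.
\begin{itemize}
\item[(i)] Each $A_y$ contains a segment with midpoint $y$ and half-length $\Lambda/2$. For $y=0$ we take it horizontal.
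\item[(ii)] Two segments with midpoints in $S$ and half-lengths at least $50/\varepsilon$ meet if the angle between them is at least $\varepsilon/4$.
\item[(iii)] Call $\{x_2=u+\sigma x_1,\ |x_1|\le1/\varepsilon\}$ a \textit{chord} if $|\sigma|\le\varepsilon$. If one chord lies weakly above another, then $|\sigma-\sigma'|\le\varepsilon|u-u'|$. By Lipschitz extension, any totally ordered family of chords therefore extends to a family of leaves.
\end{itemize}

\textit{The case $k=0$.} The oscillation of $\varphi$ on each $A_y$ is at most $2r$. Suppose one of the segments in (i) makes an angle of at least $\varepsilon/2$ with the horizontal. By (ii) it meets the segment at $0$, and every other segment meets one of these two. Then $|\varphi-\varphi(0)|\le6r$ on $E$, and we take $F=\varphi(0)$.

Otherwise each $A_y$ contains a chord $\Gamma_y$ through $y$. Averaging over $a$, we find a grid $a+(r/\varepsilon)\mathbb Z$ such that the set of $y\in E$ with $\varphi(y)$ within $4r$ of the grid has measure at most $8\varepsilon|S|=128\varepsilon$. Discard these points, and colour each remaining $y$ by the grid interval containing $\varphi(y)$. Join two remaining points if their chords meet. Joined points have values within $4r$ of each other, so every connected component of this graph has a single colour.

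A chord disjoint from two chords that meet lies above both or below both. It follows that, for two distinct components, all chords of one lie above all chords of the other. For a given component, let $\Gamma^-$ be the chord whose height at each of $x_1=\pm1/\varepsilon$ is the infimum of the heights of the component's chords. Define $\Gamma^+$ with suprema. The convex combinations of $\Gamma^-$ and $\Gamma^+$ are chords, and they cover all points of the component. Taken over all components they form a totally ordered family, which we extend by (iii).

The labels belonging to one component form a closed interval, and the intervals of distinct components share at most an endpoint. A degenerate interval comes from a single chord, so two degenerate intervals are disjoint. There are only countably many nondegenerate intervals. Hence, apart from countably many leaves, each leaf contains remaining points of at most one colour. On each leaf let $F$ be the average of $\varphi$ over its remaining points, or zero if they have length zero. By Fubini's theorem $|\varphi-F|\le r/\varepsilon$ at almost every remaining point.

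\textit{The case $k\ge1$.} Let $A_y'$ be $A_y$ shrunk about $y$ by the factor $1/(10\gamma)$. It contains a segment with midpoint $y$ and half-length at least $50/\varepsilon$. If this segment makes an angle of at least $\varepsilon/2$ with the horizontal, it meets $A_0$. Then \eqref{graded} shows that $A'_y$ contains the horizontal segment about $y$ of half-length $\Lambda/(10\gamma^2)=100/\varepsilon$. In either case $A_y'$ contains a chord $\Gamma_y$ through $y$. Choose a maximal pairwise disjoint family of these chords and extend it by (iii).

Let $y\in E$. By maximality $\Gamma_y$ meets a chosen chord $\Gamma_z$. Consider the norm with unit ball $A_y-y$. By \eqref{graded}, every point of $\Gamma_z$ is within $1/(10\gamma)+2/10\le3/10$ of $y$ in this norm. In particular, the vertical vector from $\Gamma_z$ to $y$ has norm at most $3/10$. The vertical distance between two leaves varies by a factor of at most $(1+2\varepsilon)/(1-2\varepsilon)\le2$. So the entire leaf through $y$ is within $9/10$ of $y$, and thus lies in $A_y$.

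On each leaf let $F$ be the $L^2[-2,2]$-projection of $\varphi$ onto polynomials of degree at most $k$ in $x_1$. This projection has norm at most $k+1$ on $L^\infty$. Hence $|\varphi-F|\le(k+2)r$ on every leaf that meets $E$.
\end{proof}

\medskip

If the leaves were exactly horizontal and vertical, a mixed difference of sufficiently high order would annihilate $F-G$. The next proposition shows that tilting the leaves produces an error that is small compared with $F-G$, even when $F$ and $G$ themselves are much larger. Its first step is a real analogue of the bivariate polynomial test of \cite{pol}.

\begin{proposition}\label{mixed}
There is an absolute constant $C_0$ with the following property. Let $m\ge\max(k,2)$ be an integer and let $0<\delta\le m^{-C_0}$. Let $F$ be horizontally and $G$ vertically $(\delta,k)$-layered, and let $E\subseteq S$ be measurable with $|S\setminus E|\le\delta$. Let $\kappa$ be $1$-Lipschitz, supported in $[-1/2,1/2]$, and orthogonal to all polynomials of degree at most $2m$.

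Then there is a set $E'\subseteq E$ with $|[-1/2,1/2]^2\setminus E'|\le C\sqrt\delta$ such that
\[
\Big|\int_{E'}\kappa(x_1)\kappa(x_2)(F-G)(x)\,dx\Big|\le m^C\sqrt\delta\,\Big(\int_E|F-G|+2^{k-m}\|F\|_\infty\Big).
\]
\end{proposition}

\begin{proof}
The constants $C$ do not depend on $C_0$. We take $C_0$ so large that each quantity $m^C\sqrt\delta$ below is small.

For $x\in S$, let $s$ and $u$ be the labels of the leaves of $G$ and of $F$ through $x$. The map $x\mapsto(s,u)$ moves each coordinate by at most $2\delta$, and differs from the identity by a $C\delta$-Lipschitz map. So it is injective with Jacobian $1+O(\delta)$. With $I=[-1,1]$, its image contains $I^2$, and it maps $[-1/2,1/2]^2$ into $I^2$. We use $(s,u)\in I^2$ as coordinates. Rows ($u$ fixed) lie on leaves of $F$, and columns lie on leaves of $G$.

Let $U\subseteq I$ index the rows whose part outside $E$ has length at most $\sqrt\delta$, and let $W\subseteq I$ index the columns with the same property. Then $|I\setminus U|+|I\setminus W|\le C\sqrt\delta$. Put $E'=E\cap(W\times U)$. Each row in $U$ and each column in $W$ has length at most $C\sqrt\delta$ outside $E'$. Write $\|\cdot\|$ for the norm of $L^1(E',ds\,du)$, and let $\Delta=\|F-G\|$.

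Let $p$ be a polynomial of degree at most $2m$, and let $I'\subseteq I$ with $|I\setminus I'|\le C\sqrt\delta$. The Nikol'skii and Markov inequalities and Taylor's formula give
\begin{equation}\label{poly}
\|p\|_I\le Cm^2\int_{I'}|p|,\qquad\|p^{(l)}\|_I\le(4m^2)^l\|p\|_I,\qquad|p(z)-p(s)|\le C\delta m^2\|p\|_I,
\end{equation}
the last for $s\in I$ and $|z-s|\le2\delta$. In particular, on a row in $U$, exchanging $p(x_1)$ and $p(s)$ causes a relative error of at most $C\delta m^4$ in $L^1$ over the part of the row in $E'$. The same holds for columns. We say that a polynomial has \textit{bidegree} $j$ if its degree in each variable is at most $j$. Applying \eqref{poly} twice gives $\|Q\|_{I^2}\le Cm^4\|Q(s,u)\|$ for $Q$ of bidegree $m$.

\textit{Step 1: rows and columns.} Let $j\le m$. Suppose that the bounded function $\varphi_1$ is a polynomial of degree at most $j$ in $s$ on every row, and that the bounded function $\varphi_2$ is one in $u$ on every column. We claim that some $Q$ of bidegree $j$ satisfies
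\begin{equation}\label{tensor}
\|\varphi_1-Q(s,u)\|\le m^C\|\varphi_1-\varphi_2\|.
\end{equation}
Let $\Pi$ be the orthogonal projection of $L^2(U)$ onto polynomials of degree at most $j$, acting in the variable $u$. By \eqref{poly} its kernel is bounded by $m^C$. Then $Q=\Pi\varphi_1$ has bidegree $j$, and
\[
\varphi_1-Q=(\mathrm{Id}-\Pi)(\varphi_1-\varphi_2),\qquad\varphi_2-Q=\Pi(\varphi_2-\varphi_1).
\]
Both functions have norm at most $m^CZ$ in $L^1(W\times U)$, where $Z=\int_{W\times U}|\varphi_1-\varphi_2|$. The first is a polynomial on rows and the second on columns. By \eqref{poly}, the integrals of their absolute values over $(W\times U)\setminus E'$ are at most $m^C\sqrt\delta\,Z$. Hence $Z\le\|\varphi_1-\varphi_2\|+Z/2$, and \eqref{tensor} follows.

\textit{Step 2: removing a common polynomial.} Let $e_j=2^{-j}\|F\|$. We construct polynomials $Q_i(x)$ of bidegree $k+i$ such that $P_j=Q_1+\dots+Q_j$ satisfies
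\[
\|F-P_j\|\le e_j,\qquad\|Q_i\|_{I^2}\le Cm^4e_i\quad(i\le j).
\]
Start with $P_0=0$. Stop at the first $j$ with $j=m-k$ or $e_j\le m^{C'}\Delta$, where $C'$ is a large absolute constant. Suppose we have not stopped at $j$. On the leaf of $F$ with label $u$,
\[
Q_i(x)=\sum_{l\ge0}\frac{(\sigma(u)x_1)^l}{l!}\,\partial_2^lQ_i(x_1,u).
\]
The $l$-th term has degree at most $k+i+l$ in $x_1$, and by \eqref{poly} it is bounded by $(C\delta m^2)^l\,Cm^4e_i$. Drop the terms with $l\ge j+2-i$. The total error is at most
\[
Cm^4\sum_{i\le j}(C\delta m^2)^{j+2-i}\,2^{j-i}e_j\le m^C\delta e_j.
\]
What remains of $F-P_j$ has degree at most $k+j+1$ in $x_1$ on each row, and norm at most $2e_j$. Replacing $x_1$ by $s$ gives a function $\varphi_1$, of degree at most $k+j+1$ on rows, with $\|F-P_j-\varphi_1\|\le m^C\delta e_j$. Since $\|G-P_j\|\le2e_j$, the same argument gives $\varphi_2$, of degree at most $k+j+1$ on columns, with $\|G-P_j-\varphi_2\|\le m^C\delta e_j$.

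Step 1 now provides $Q_{j+1}$ with
\[
\|F-P_j-Q_{j+1}(s,u)\|\le m^C(\Delta+\delta e_j)\le e_j/4.
\]
Thus $\|Q_{j+1}(s,u)\|\le2e_j$, which gives $\|Q_{j+1}\|_{I^2}\le Cm^4e_{j+1}$ with a constant that does not depend on $j$. Replacing $(s,u)$ by $x$ costs a further $m^C\delta e_j\le e_j/4$. This completes the induction.

When the construction stops, we have a polynomial $P$ of bidegree $m$ with
\[
\|F-P\|+\|G-P\|\le\Delta':=m^C\big(\Delta+2^{k-m}\|F\|_\infty\big).
\]

\textit{Step 3: integrating along leaves.} On each leaf of $F$, the function $F-P$ is a polynomial $p_u(x_1)$ of degree at most $2m$. By \eqref{poly}, $\int_U\|p_u\|_I\,du\le m^C\Delta'$. We have $dx=(1+\sigma'(u)x_1)\,dx_1\,du$, and
\[
\kappa(x_2)\big(1+\sigma'(u)x_1\big)=\kappa(u)+O(\delta).
\]
Since $\int\kappa p_u=0$, the integral of $\kappa(x_1)\kappa(x_2)(F-P)$ over the union of the leaves with $u\in U$ is at most $m^C\delta\Delta'$ in absolute value. The parts of these leaves outside $E'$ contribute at most $m^C\sqrt\delta\,\Delta'$. Hence
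\[
\Big|\int_{E'}\kappa(x_1)\kappa(x_2)(F-P)\,dx\Big|\le m^C\sqrt\delta\,\Delta'.
\]
The same bound holds for $G-P$, by integrating along the leaves of $G$. Subtracting completes the proof.
\end{proof}

\end{document}
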